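\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem*{mainagain}{Main Theorem \ref{main}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\SepRT}{\mathsf{Sep}\mbox{-}\mathsf{RT}^2_2}
\newcommand{\RCA}{\mathsf{RCA}_0}

\title{Separable permutations and Ramsey's theorem for pairs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Hou\'erou and Patey proved that the statement ``every $2$-coloring of pairs has
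an infinite set avoiding the pattern~$p$'' implies Ramsey's theorem for pairs over
$\omega$-models exactly when $p$ is a separable permutation. We give a short proof
of both directions. Beyond elementary computability theory, it uses only the limit
lemma and the hyperimmune-free basis theorem.
\end{abstract}

\section{Introduction}

Ramsey's theorem for pairs ($\RT$) provides, for each coloring
$f:[\NN]^2\to 2$, an infinite \emph{homogeneous} set, that is, a set all of whose
pairs have the same color. One may ask for less: an infinite set on which a
prescribed finite configuration of colors never occurs. The systematic study of
these \emph{Ramsey-like} statements was begun by Patey~\cite{P22} and continued by
Mimouni and Patey~\cite{MP}. Some of them, such as the Erd\H{o}s--Moser theorem,
are strictly weaker than $\RT$~\cite{LST}. Le Hou\'erou and Patey~\cite{LP}
determined which ones keep the full strength of $\RT$ over $\omega$-models. The
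purpose of this article is to prove their characterization more simply, without
assuming any result of \cite{LP} or~\cite{MP}.

\subsection{Reverse mathematics}

By an \emph{$\omega$-model} we mean an $\omega$-model of the base theory $\RCA$.
Equivalently, it is a non-empty family $\M$ of subsets of $\NN$ which is closed
under the Turing join $\oplus$ and closed downward under $\leq_T$. Functions and
sequences belong to $\M$ through their codes. One statement \emph{implies} another
\emph{over $\omega$-models} if each $\omega$-model of the first satisfies the
second. We refer to~\cite{DM} for background.

\subsection{Patterns}

A \emph{coloring} is a function $f:[\NN]^2\to2$, and the notation $f(x,y)$
presupposes $x<y$. A \emph{pattern} of size $\ell\geq1$ is a function
$p:[\{0,\dots,\ell-1\}]^2\to2$. Given $f$, a \emph{copy} of $p$ is a set
$\{x_0<\dots<x_{\ell-1}\}$ with $f(x_i,x_j)=p(i,j)$ whenever $i<j$. A set
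\emph{avoids} $p$ if it contains no copy of~$p$. Copies inside a pattern are
defined in the same way.

\begin{statement}
$\RT(p)$: for each coloring, some infinite set avoids~$p$.
\end{statement}

\subsection{Permutations}

We identify a permutation $\pi$ with the pattern giving color $1$ to the pairs
$i<j$ such that $\pi(i)>\pi(j)$, and color $0$ to the others. For patterns $p,q$
and $c<2$, let $p+_cq$ be the pattern obtained by placing $q$ after $p$ and giving
color $c$ to all pairs with one point in each part. On permutations, $+_0$ is the
direct sum and $+_1$ is the skew sum. The following definition therefore describes
exactly the separable permutations of Bose, Buss and Lubiw~\cite{BBL}.

\begin{definition}
The \emph{separable} patterns form the least class which contains the one-point
pattern and is closed under $+_0$ and $+_1$.
\end{definition}

\begin{maintheorem}[Le Hou\'erou and Patey~\cite{LP}]\label{main}
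Let $p$ be any pattern. Every $\omega$-model of $\RT(p)$ satisfies $\RT$ if and
only if $p$ is a separable permutation.
\end{maintheorem}

As in~\cite{LP}, the implication is proved from a weaker hypothesis, in which the
pattern may depend on the coloring.

\begin{statement}
$\SepRT$: for each coloring, some infinite set avoids some separable pattern.
\end{statement}

\subsection{Organization and earlier work}

Section~\ref{sec:negative} treats non-separable patterns. In~\cite{LP}, this
direction combines the forbidden-pattern characterization of~\cite{BBL}, a
translation into irreducible and divergent patterns, and a preservation theorem
for such patterns from~\cite{MP}. We bypass all three by directly building an
infinite set in which \emph{only} separable patterns occur. The forcing follows
the one used for the Erd\H{o}s--Moser theorem by Lerman, Solomon and
Towsner~\cite{LST} and Patey~\cite{P17}. Its conditions are chosen so that the
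extension step is just the definition of separability.

For the other direction, \cite{LP} imports from~\cite{MP} a function which is
diagonally non-computable relative to the jump, and converts it into an escaping
function. It then builds a homogeneous set through a sequence of Mathias
conditions. Each new element requires nested queries to the escaping function,
which depend on the current condition and whose answers must all be small at the
same time \cite[Proposition~6.10]{LP}.

Our main simplification is to remove this construction. Section~\ref{sec:stable}
extracts one elementary consequence of $\SepRT$ and uses it to make the coloring
stable. Section~\ref{sec:selection} derives a selection lemma from the same
consequence. In Section~\ref{sec:positive}, we apply the selection lemma to a whole
sequence of finite configurations, which removes one level from each of infinitely
many of them. The resulting sequence is again in the model, so the step can be
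repeated. No reservoirs or nested queries remain. We also need neither the
characterizations of diagonally non-computable degrees nor the separate treatment
of colorings with bounded homogeneous sets \cite[Lemma~5.2]{LP}.

We do keep two central ideas of~\cite{LP}: the fractal patterns, and the
observation that a function which does not compute a jump must often take small
values. That article also points out that stable colorings would suffice, and
follows this route for the permutation $120$. Further credits are given where the
ideas are used. Section~\ref{sec:questions} records what the shorter proof does not
give.

\subsection{Notation}

For sets of integers, $E<F$ means that each element of $E$ is below each element
of~$F$. Finite sets are always given by canonical codes. An \emph{array} is an
infinite sequence of non-empty finite sets which is increasing for~$<$. For a
coloring $f$, a finite set $E$ and $c<2$, let
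\[
N^f_c(E)=\{y : \forall x\in E\ (x<y \text{ and } f(x,y)=c)\}.
\]
Thus if $E$ is a copy of $p$ and $E'\subseteq N^f_c(E)$ is a copy of $q$, then
$E\cup E'$ is a copy of $p+_cq$.

We write $\Phi_e^S(n)[s]{\downarrow}$ if the $e$th Turing functional, with oracle
$S$ and input $n$, halts within $s$ steps, with its output and all its queries
below~$s$. Shoenfield's \emph{limit lemma} says that a function is computable from
the jump $Z'$ if and only if it is the pointwise limit of a uniformly
$Z$-computable sequence of functions (see~\cite{Soare}).

\section{Non-separable patterns and hyperimmunity}\label{sec:negative}

We construct a single $\omega$-model which satisfies $\RT(p)$ for all non-separable
$p$, but not $\RT$. A function $u$ \emph{majorizes} $v$ if $u(n)\geq v(n)$ for
all~$n$. We use the hyperimmune-free basis theorem in its relativized form.

\begin{theorem}[Jockusch and Soare~\cite{JS}]\label{thm:basis}
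Every infinite $Z$-computable tree $T\subseteq2^{<\NN}$ has a path $P$ such that
each $P\oplus Z$-computable function is majorized by a $Z$-computable function.
\end{theorem}

The failure of $\RT$ will come from the following classical example. The
\emph{principal function} of an infinite set is its increasing enumeration,
indexed from~$0$.

\begin{lemma}[Folklore]\label{lem:partition}
There is a $\emptyset'$-computable partition of $\NN$ into infinite sets
$C_0,C_1$, with principal functions $v_0,v_1$, such that no computable function
majorizes $v_0$ or~$v_1$.
\end{lemma}

\begin{proof}
Treat the pairs $(e,i)\in\NN\times2$ in turn, using $\emptyset'$. Suppose that
exactly the integers below $n$ have been assigned. If $\Phi_e(n)$ halts, put the
next $\Phi_e(n)+1$ integers into $C_{1-i}$, which ensures $v_i(n)>\Phi_e(n)$.
Then, whether or not it halts, put the next integer into~$C_i$.
\end{proof}

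Fix such a partition. Call a set $Z$ \emph{weak} if no $Z$-computable function
majorizes $v_0$ or $v_1$. The empty set is weak, and so is every set computable
from a weak set.

Given a coloring, call a finite set \emph{separable} if it is empty or is a copy of
a separable pattern. Subsets of separable sets are separable, by induction on
size: a subset of a sum either lies in one summand or is a sum of subsets of the
two summands.

\begin{proposition}\label{prop:forcing}
Let $Z$ be weak and let $f\leq_TZ$ be a coloring. There is an infinite set $G$, all
of whose finite subsets are separable, such that $G\oplus Z$ is weak.
\end{proposition}

\begin{proof}
A \emph{condition} is a pair $(F,X)$ such that $F$ is finite, $X$ is infinite,
$F<X$, $X\oplus Z$ is weak, and
\begin{equation}\label{eq:invariant}
F\cup E \text{ is separable for every separable } E\subseteq X.
\end{equation}
A condition $(F_1,X_1)$ \emph{extends} $(F,X)$ if
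$F\subseteq F_1\subseteq F\cup X$ and $X_1\subseteq X$. Starting from
$(\emptyset,\NN)$, we build a sequence of successive extensions and let $G$ be the
union of their first components. These components are separable
by~\eqref{eq:invariant}, so every finite subset of $G$ is separable.

\smallskip
\textbf{Claim.} \emph{Let $(F,X)$ be a condition, $E\subseteq X$ be separable, and
$c<2$. If $Y\subseteq X\cap N^f_c(E)$ is infinite and $X\oplus Z$-computable, then
$(F\cup E,Y)$ is a condition extending $(F,X)$.}

Only \eqref{eq:invariant} needs checking. If $E'\subseteq Y$ is separable, then
$E\cup E'$ is a separable subset of $X$, by closure under $+_c$. Hence
$F\cup E\cup E'$ is separable, as claimed.

\smallskip
We can always enlarge $F$: take $E=\{\min X\}$ and $Y=X\cap N^f_c(E)$, for a color
$c$ which makes $Y$ infinite.

Next, given a condition $(F,X)$, an index $e$ and $i<2$, we find an extension
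ensuring that $\Phi_e^{G\oplus Z}$ is not a total function majorizing~$v_i$. For
each $n$, let $T_n$ be the set of $\sigma\in2^{<\NN}$ for which there is \emph{no}
separable $E\subseteq X\cap[0,|\sigma|)$ such that
\[
\sigma \text{ is constant on } E
\quad\text{and}\quad
\Phi_e^{(F\cup E)\oplus Z}(n)[|\sigma|]{\downarrow}.
\]
The sets $T_n$ are trees, uniformly computable from $X\oplus Z$.

\smallskip
\textbf{Case 1:} some $T_n$ is infinite. By Theorem~\ref{thm:basis}, it has a path
$P$ such that $P\oplus X\oplus Z$ is weak. Choose $c$ so that
$Y=\{x\in X:P(x)=c\}$ is infinite, and pass to the extension $(F,Y)$. If we had
$\Phi_e^{G\oplus Z}(n)[s]{\downarrow}$ for some $s$, then $E=G\cap Y\cap[0,s)$
would witness $P{\upharpoonright}s\notin T_n$. So $\Phi_e^{G\oplus Z}(n)$
diverges.

\smallskip
\textbf{Case 2:} every $T_n$ is finite. Let $s(n)$ be the least length at which
$T_n$ has no string. This function is $X\oplus Z$-computable, so $s(n)<v_i(n)$ for
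some~$n$. By the pigeonhole principle, there is $\sigma$ of length $s(n)$ such that
\[
Y=\{y\in X : y\geq s(n) \text{ and } f(x,y)=\sigma(x) \text{ for all } x<s(n)\}
\]
is infinite. Let $E$ witness $\sigma\notin T_n$. Since $\sigma$ is constant on
$E$, the Claim shows that $(F\cup E,Y)$ is an extension. After passing to it, $G$
agrees with $F\cup E$ below $s(n)$, so $\Phi_e^{G\oplus Z}(n)<s(n)<v_i(n)$.

\smallskip
Treating all pairs $(e,i)$ in turn, and enlarging $F$ after each, makes $G$
infinite and $G\oplus Z$ weak.
\end{proof}

\begin{corollary}\label{cor:negative}
Some $\omega$-model satisfies $\RT(p)$ for every non-separable pattern $p$ and does
not satisfy $\RT$.
\end{corollary}

\begin{proof}
Iterate Proposition~\ref{prop:forcing} to obtain weak sets
$Z_0\leq_TZ_1\leq_T\cdots$ such that, for each coloring computable from some
$Z_m$, some $Z_n$ computes an infinite set whose finite subsets are all separable.
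Such a set avoids every non-separable pattern. Let
$\M=\{X:\exists n\ X\leq_TZ_n\}$, an $\omega$-model consisting of weak sets.

By the limit lemma, there is a computable coloring $f$ with $\lim_yf(x,y)=i$ for
all $i<2$ and $x\in C_i$. An infinite set which is homogeneous for color $i$ is
contained in $C_i$, so its principal function majorizes $v_i$. It is therefore not
in~$\M$.
\end{proof}

\section{Separable permutations and stability}\label{sec:stable}

\emph{Throughout Sections~\ref{sec:stable}--\ref{sec:positive}, $\M$ is a fixed
$\omega$-model of $\SepRT$.} Our goal is to show that it satisfies $\RT$. We shall
define two kinds of auxiliary colorings, and apply the following lemma to both. It
isolates a step underlying the induction in \cite[Proposition~3.1]{LP} and the
analysis of joins of patterns in~\cite{MP}.

\begin{lemma}\label{lem:array}
For every coloring $g\in\M$, there are a color $c$, an infinite set $H\in\M$, and an
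array $(E_i)_{i\in\NN}\in\M$ of subsets of $H$, all of the same size, such that
$H\cap N^g_c(E_i)$ is finite for every~$i$.
\end{lemma}

\begin{proof}
Let $q$ be a separable pattern of least size which is avoided, for $g$, by some
infinite $H\in\M$. It has more than one point, so $q=q_0+_cq_1$ with $q_0,q_1$
separable. By minimality, every infinite set in $\M$ contains copies of $q_0$ and
of $q_1$. This applies to the tails of $H$, so a $g\oplus H$-computable search
produces an array $(E_i)$ of copies of $q_0$ in~$H$. The set $H\cap N^g_c(E_i)$
belongs to $\M$. If it were infinite, it would contain a copy of $q_1$, which
together with $E_i$ would form a copy of $q$ in~$H$.
\end{proof}

A coloring $f$ is \emph{stable} if $\lim_yf(x,y)$ exists for all~$x$. Reducing
$\RT$ to the stable case is a method of Cholak, Jockusch and Slaman~\cite{CJS}. We
achieve it by comparing the sequences $f(\cdot,y)$ lexicographically, an idea of
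Hirschfeldt and Shore \cite[Proposition~2.10]{HS}.

\begin{lemma}\label{lem:stable}
For every coloring $f\in\M$, there is a sequence $y_0<y_1<\cdots$ in $\M$ such that
$\lim_jf(x,y_j)$ exists for every~$x$.
\end{lemma}

\begin{proof}
Let $r(y)=\sum_{x<y}f(x,y)3^{-x}$, a rational number in $[0,3/2]$. For $y<z$, let
$g(y,z)=0$ if $r(y)\leq r(z)$, and $g(y,z)=1$ otherwise. Apply
Lemma~\ref{lem:array} to~$g$. Let $y_i$ be the first element of $E_i$ at which $r$
is largest if $c=0$, and smallest if $c=1$.

For each $i$, all but finitely many $y_j$ lie above $E_i$ and outside
$N^g_c(E_i)$. If $c=0$, these satisfy $r(y_j)<r(y_i)$, so
$\limsup_jr(y_j)\leq\inf_ir(y_i)$. If $c=1$, they satisfy $r(y_j)\geq r(y_i)$, so
$\liminf_jr(y_j)\geq\sup_ir(y_i)$. In both cases $r(y_j)$ converges.

Finally, if $y,z>x$ and $f(x,y)\neq f(x,z)$, then $|r(y)-r(z)|\geq3^{-x}/2$, as one
sees from the first digit at which the two sums differ. Hence $f(x,y_j)$ is
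eventually constant.
\end{proof}

\section{Separable permutations and selection}\label{sec:selection}

Say that a set or a sequence is \emph{$\Delta^0_2$ over $\M$} if it is computable
from the jump of a member of~$\M$. Suppose that for each $t$ we are offered the
choices $0,\dots,t-1$, of which at most $k$ are bad, badness being $\Delta^0_2$
over $\M$. The next lemma makes a good choice for infinitely many~$t$.

It is a variant of \cite[Lemma~6.4]{LP}, from which we take the domination idea in
Step~1. The coloring in Step~2 adapts a construction of Jockusch
\cite[Theorem~3.1]{J} in the manner of \cite[Main Theorem~1.2]{MP}; compare also
\cite[Lemma~2.1]{HJKLS}. Here it diagonalizes directly against the bad choices.

\begin{lemma}\label{lem:selection}
Suppose that $\M$ is not closed under the jump. Let $k\in\NN$, and let
$(B_t)_{t\in\NN}$ be a sequence of sets of size at most $k$ which is $\Delta^0_2$
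over~$\M$. There is a function $w\in\M$ such that $w(t)\notin B_t$ for all $t$, and
$w(t)<t$ for infinitely many~$t$.
\end{lemma}

\begin{proof}
\textbf{Step 1: small values.} Fix $Z\in\M$ with $Z'\notin\M$, and a one-to-one
enumeration $h\leq_TZ$ of $Z'$. Every function $u\in\M$ satisfies $u(h(t))<t$ for
infinitely many~$t$. Otherwise, for some constant $t_0$, we would have
\[
n\in Z' \iff \exists t\leq\max(t_0,u(n))\ \ h(t)=n,
\]
and so $Z'\in\M$. It therefore suffices to find $u\in\M$ with $u(h(t))\notin B_t$
for all but finitely many $t$, and to let $w$ be a finite modification of
$u\circ h$.

\smallskip
\textbf{Step 2: a coloring.} By the limit lemma, $\M$ contains a family of finite
sets $(B_{t,y})$ such that, for each $t$, $B_{t,y}=B_t$ for all large~$y$. Replacing
oversized sets by $\emptyset$, we may assume $|B_{t,y}|\leq k$. Regard each integer
as the code of a finite list of finite sets.

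For each $y$ separately, define $g(\cdot,y)$ as follows. Start with all integers
unmarked. Go through the pairs $(t,b)$ with $t<y$ and $b\in B_{t,y}$, in the
lexicographic order of $(h(t),b)$. If the list coded by $b$ has two disjoint
members which have size at most $h(t)$ and contain no marked integer, take the
first such two, and mark all elements of one with $0$ and all elements of the
other with~$1$. Otherwise do nothing. At the end, for $x<y$, let $g(x,y)$ be the
mark of $x$, or $0$ if $x$ is unmarked. This defines a coloring $g\in\M$.

\smallskip
\textbf{Step 3: the function $u$.} Apply Lemma~\ref{lem:array} to $g$, obtaining
$c$, $H$ and an array $(E_i)$ of sets of some size~$\ell$. Let $u(n)$ be the code of
the list
\[
(E_i : i<2kn(n+1)+2).
\]
Then $u\in\M$. Since $h$ is one-to-one, $h(t)\geq\ell$ for all but finitely
many~$t$. Fix such a $t$, put $n=h(t)$, and suppose that $u(n)\in B_t$.

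Let $y>t$ be so large that $B_{t,y}=B_t$ and that $y$ lies above all the listed
sets. The pair $(t,u(n))$ is considered in the definition of $g(\cdot,y)$. At most
$k(n+1)$ pairs precede it, and each of them marks at most $2n$ integers. When its
turn comes, at least two of the listed sets are thus entirely unmarked. They are
disjoint and have size $\ell\leq n$. Hence some listed set $E_i$ receives the mark
$c$, and $y\in N^g_c(E_i)$.

So finitely many of the sets $N^g_c(E_i)$ cover all large integers. This is
impossible, since each of them has finite intersection with the infinite set~$H$.
\end{proof}

\section{Separable permutations and homogeneous sets}\label{sec:positive}

We use the fractal patterns of Le Hou\'erou and Patey \cite[Section~4]{LP}.

\begin{definition}
For $k\geq1$, let $p_{0,k}$ be the one-point pattern, and let
\[
p_{d+1,k}=\underbrace{p_{d,k}+_c\dots+_cp_{d,k}}_{k\text{ summands}},
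\qquad\text{where } c=d\bmod2.
\]
The $k$ consecutive copies of $p_{d,k}$ which make up a copy of $p_{d+1,k}$ are its
\emph{blocks}. They are numbered from $0$ to $k-1$.
\end{definition}

By induction on $d$, the pattern $p_{d,t}$ contains a copy of $p_{d,s}$ whenever
$1\leq s\leq t$. Moreover, every separable pattern has a copy in $p_{d,2}$ for all
large~$d$. Indeed, $p_{d+1,2}$ contains a copy of $p_{d,2}$, and if $q_0$ and $q_1$
have copies in $p_{d,2}$ with $d\equiv c\pmod2$, then $q_0+_cq_1$ has a copy in
$p_{d+1,2}$.

The following lemma takes the place of \cite[Proposition~6.10]{LP}. The bound on
the number of bad blocks is the observation made in \cite[Lemma~6.9]{LP}.

\begin{lemma}\label{lem:descent}
Suppose that $\M$ is not closed under the jump. Let $f\in\M$ be a coloring, $A$ be
$\Delta^0_2$ over $\M$, $d\geq0$ and $k\geq1$. Let $(F_t)_{t\geq1}\in\M$ be an array
such that, for every $t$, $F_t$ is a copy of $p_{d,t}$ and $F_t\cap A$ avoids
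$p_{d,k}$. Then some infinite set in $\M$ is disjoint from~$A$.
\end{lemma}

\begin{proof}
By induction on $d$. If $d=0$, each $F_t$ is a singleton outside $A$, and
$\bigcup_tF_t$ is the required set.

Assume the lemma for $d$, and let $(F_t)$ satisfy its hypotheses for $d+1$. Let
$B_0=\emptyset$. For $t\geq1$, let $B_t$ be the set of $j<t$ such that block $j$ of
$F_t$ contains a copy of $p_{d,k}$ lying in~$A$. This sequence is $\Delta^0_2$
over~$\M$. Also $|B_t|<k$, since such copies in $k$ different blocks would form a
copy of $p_{d+1,k}$ in $F_t\cap A$.

Take $w$ from Lemma~\ref{lem:selection}, and let $t_1<t_2<\cdots$ enumerate the $t$
with $w(t)<t$. Since $t_s\geq s$, block $w(t_s)$ of $F_{t_s}$ contains a copy of
$p_{d,s}$. Let $G_s$ be the first one. The array $(G_s)_{s\geq1}$ is in $\M$, and
$G_s\cap A$ avoids $p_{d,k}$ because $w(t_s)\notin B_{t_s}$. The induction
hypothesis applies to this array.
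\end{proof}

It remains to stack copies whose elements have a common limit color, as in the
second case of \cite[Proposition~5.4]{LP}.

\begin{theorem}\label{thm:positive}
$\M$ satisfies $\RT$.
\end{theorem}

\begin{proof}
Suppose that a coloring $f\in\M$ has no infinite homogeneous set in~$\M$. This
remains true when $f$ is restricted to an infinite set in $\M$, identified with
$\NN$ by its increasing enumeration. Using $\SepRT$ and then
Lemma~\ref{lem:stable}, we may thus assume that some separable pattern has no copy
at all, and that $f$ is stable.

For $c<2$, let $A_c=\{x:\lim_yf(x,y)=c\}$. These two sets are $f'$-computable and
partition $\NN$, and $N^f_c(E)$ is cofinite for every finite $E\subseteq A_c$.
Neither $A_c$ has an infinite subset $X\in\M$. Otherwise, starting from
$E=\emptyset$ and repeatedly adding to $E$ the least element of $X\cap N^f_c(E)$,
we would obtain an infinite homogeneous set in~$\M$. As one of $A_0,A_1$ is
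infinite, it follows that $f'\notin\M$. Thus Lemma~\ref{lem:descent} is available.

We show by induction on $d$ that, for all $k\geq1$ and all $m$, there is a copy of
$p_{d,k}$ above~$m$. This is clear for $d=0$. Assume it for $d$, let $c=d\bmod2$,
and fix~$k$. Given any $m$, the induction hypothesis lets us find
$f$-computably an array $(F_t)_{t\geq1}$ above $m$ in which $F_t$ is a copy of
$p_{d,t}$. No infinite set in $\M$ is disjoint from $A_c$, since it would be
contained in $A_{1-c}$. By Lemma~\ref{lem:descent}, some $F_t\cap A_c$ contains a
copy of $p_{d,k}$.

So $A_c$ contains copies of $p_{d,k}$ above every bound. Starting above any given
$m$, we can therefore choose such copies $E_1,\dots,E_k$ successively, with each
$E_j$ inside the cofinite set $N^f_c(E_1\cup\dots\cup E_{j-1})$. Their union is a
copy of $p_{d+1,k}$, which completes the induction.

In particular every $p_{d,2}$ has a copy, and hence so does every separable
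pattern. This is a contradiction.
\end{proof}

Both directions are now in place.

\begin{mainagain}
Let $p$ be any pattern. Every $\omega$-model of $\RT(p)$ satisfies $\RT$ if and
only if $p$ is a separable permutation.
\end{mainagain}

\begin{proof}
For separable $p$, an $\omega$-model of $\RT(p)$ satisfies $\SepRT$, and hence $\RT$
by Theorem~\ref{thm:positive}. For any other $p$, Corollary~\ref{cor:negative}
provides an $\omega$-model of $\RT(p)$ in which $\RT$ fails.
\end{proof}

\section{Open questions}\label{sec:questions}

The longer argument of~\cite{LP} gives information beyond Main
Theorem~\ref{main}. It shows that two applications of $\RT(p)$ suffice, and that
every function which is diagonally non-computable relative to $\emptyset'$
computes an infinite homogeneous set for each computable coloring avoiding a
separable pattern. We have not reproved these refinements: Lemma~\ref{lem:descent}
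uses a new application of $\SepRT$ at each level.

Our proof also leaves the following question unanswered.

\begin{question}[Le Hou\'erou and Patey~\cite{LP}]
Is the implication from $\RT(p)$ to $\RT$ provable in $\RCA$ for each separable
permutation~$p$?
\end{question}

For a fixed $p$, the two inductions on $d$ have standard length. However, the
proof of Theorem~\ref{thm:positive} makes $k$ successive choices inside the
$\Delta^0_2$ set $A_c$, for arbitrary $k$, and the direct formalization of this
step uses $\Sigma^0_2$-induction.

\end{document}
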